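\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Monotonic Suppression of the Transition Temperature by Nonmagnetic Impurities in Finite-Bandwidth Eliashberg Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the effect of nonmagnetic impurities on the transition temperature, $T_c$, in finite-bandwidth Eliashberg theory, without expanding in any parameter. The band is symmetric and half filled, the impurities are treated in the self-consistent Born approximation, and $\mu^*=0$. If the density of states does not increase away from the Fermi level, we prove that $T_c$ is a strictly decreasing function of the scattering rate for every coupling strength, phonon spectrum, and bandwidth. It never reaches zero, and falls off as a stretched exponential at strong disorder. The proof requires only that the local Green's function of the bare band be convex on the imaginary axis. This condition cannot be dropped. For the density of states of a linear chain at weak coupling, impurities reduce the Green's function and the phonon self-energy at every Matsubara frequency, and can nevertheless raise $T_c$.
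\end{abstract}
\maketitle

\section{Introduction}

In Eliashberg theory with a constant density of states and an infinite bandwidth, $W$, nonmagnetic impurities drop out of the equation for the transition temperature, $T_c$. This is Anderson's theorem \cite{anderson,allenmit}. The cancellation fails when the Fermi energy, $\epsilon_F$, is comparable with the other energies of the problem, as it is in the doped fullerenes \cite{gunnarsson}. Disorder is in fact observed to lower $T_c$ in K$_3$C$_{60}$ \cite{watson}. One would like to know what exact statement takes the place of Anderson's theorem when $W$ is finite.

A suppression of $T_c$ by nonmagnetic impurities in a finite band was found by Marsiglio \cite{marsiglio} for a non-phonon mechanism. The phonon-mediated problem was formulated by Choi \cite{choi} for a rectangular band, with Born scattering at a rate $\tau^{-1}$ and $\mu^*=0$. At half filling, using a square-well interaction of strength $\lambda$ and working to first order in $1/\epsilon_F$, he obtained
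\begin{equation}
T_c\approx T_c(0)\Bigl[1-\frac{1}{\pi\tau\epsilon_F\lambda}\Bigr].
\label{choi}
\end{equation}
He confirmed the decrease numerically for one phonon line shape, two couplings, and five bandwidths, and attributed it to a reduced effective coupling. Scattoni, Grimaldi, and Pietronero \cite{scattoni} added vertex corrections and found numerically a stronger suppression. It is also known, in several approximation schemes, that disorder enters $T_c$ through the averaged density of states \cite{anokhin,moradian,kuchinskii}.

These results do not fix the sign of the effect in general. With a retarded interaction, $T_c$ is sensitive to states away from the Fermi level \cite{lie}. Broadening the band weakens the pairing, but it also weakens the mass renormalization, and the two changes act in opposite directions. Rigorous results on $T_c$ have been obtained for an infinite band by Kiessling, Altshuler, and Yuzbashyan \cite{kay}. Kondratev \cite{kondratev} and Rens \cite{rens} have turned the positivity argument of Bergmann and Rainer \cite{br} into a comparison principle for that case. There the normal state is known in closed form and is irrelevant to the impurity problem. In a finite band it solves a nonlinear equation, and its response to the impurities is what has to be controlled.

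In this paper we prove, for the equations of Ref.~\cite{choi} at half filling, that \emph{$T_c$ is positive and strictly decreasing in $\tau^{-1}$ on the whole range $0\le\tau^{-1}<\infty$, for every coupling strength, phonon spectrum, and bandwidth.} The same is true for every symmetric band whose bare local Green's function is convex on the imaginary axis. This includes all densities of states that do not increase with the distance from the Fermi level, such as the rectangular, semielliptic, Gaussian, and square-lattice ones. The proof rests on the fact that stability of the normal state limits the inelastic self-energy at $T\ge T_c$, however large $\lambda$ may be. We also exhibit a band without the convexity property for which impurities raise $T_c$ while reducing the phonon self-energy at all frequencies. A smaller effective coupling is therefore not, by itself, enough to lower $T_c$.

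Section II sets up the equations and gives an exact expression for the change of the pairing eigenvalue with disorder. Section III bounds the response of the normal state. The monotonicity of $T_c$ and its dirty limit are derived in Sec.~IV, and the counterexample in Sec.~V. Section VI contains a summary and states the limits of the results.

\section{Eliashberg Theory for a Symmetric Band}

We set $\hbar=k_B=1$. Let $\rho(\epsilon)=\rho(-\epsilon)$ be the density of states, normalized to one. The band enters through
\begin{equation}
g(x)=\int d\epsilon\,\rho(\epsilon)\frac{x}{x^2+\epsilon^2},\qquad x>0 .
\end{equation}
Directly from the integrand,
\begin{equation}
0<g(x)\le 1/x,\qquad |g'(x)|\le g(x)/x,\qquad \lim_{x\to\infty}xg(x)=1 .
\label{gprop}
\end{equation}
The phonon-mediated interaction is
\begin{equation}
V(\nu)=U\int dP(\Omega)\frac{\Omega^2}{\Omega^2+\nu^2},
\end{equation}
where $U>0$ and $P$ is any probability measure on $(0,\Omega_{\max}]$. The disorder strength is $\gamma\ge0$. When $N_F=\rho(0)$ is finite, the usual parameters are $\lambda=N_FU$, $\lambda\,dP=2\alpha^2F(\Omega)d\Omega/\Omega$, and $\tau^{-1}=2\pi N_F\gamma$. Throughout, $\rho$, $U$, and $P$ are held fixed as $\gamma$ varies.

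Let $\omega_n=(2n+1)\pi T$. We fold the Matsubara sums onto $n,m\ge0$ by defining
\begin{equation}
\ell_j=TV(2\pi Tj),\qquad K_{nm}=\ell_{n-m}-\ell_{n+m+1},\qquad M_{nm}=\ell_{n-m}+\ell_{n+m+1}.
\end{equation}
Since $\ell_j$ is even and decreases with $|j|$, both matrices are symmetric with positive entries. Each row of $M$ sums to $L=\sum_{j\in\mathbb Z}\ell_j=\frac U2\int dP\,\Omega\coth(\Omega/2T)$. At half filling, the linearized Eliashberg equations for the renormalized frequency $x_n$ and the anomalous self-energy $\widetilde\phi_n$ are
\begin{align}
x_n&=\omega_n+\gamma G_n+\sigma_n,& G_n&=g(x_n),\qquad \sigma_n=\sum_mK_{nm}G_m,
\label{normal}\\
\widetilde\phi_n&=\gamma F_n+\sum_mM_{nm}F_m,& F_n&=G_n\widetilde\phi_n/x_n .
\label{gap}
\end{align}
For the rectangular band, $g(x)=(2/W)\tan^{-1}(W/2x)$, and these are the linearized form of Eq.~(6) of Ref.~\cite{choi}.

Our hypothesis in Secs.~III and IV is that
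\begin{equation}
g(x)\ \text{is convex for}\ x>0 .
\label{convex}
\end{equation}
Because $g$ is positive and tends to zero, this means that $a(x)=-g'(x)$ is positive and nonincreasing. A rectangular band of half-width $B$ has $a(x)=1/(x^2+B^2)$. Any $\rho$ that is nonincreasing in $|\epsilon|$ is an average of rectangular bands, and so satisfies Eq.~(\ref{convex}). The rest of the present section does not need this hypothesis.

Equation (\ref{normal}) has exactly one positive solution. Any such solution lies in the set $\omega_n\le x_n\le\omega_n+C$, with $C=(\gamma+L)/\omega_0$, and the right-hand side maps this set into itself. By Eq.~(\ref{gprop}), $|d\ln g/d\ln x|\le1$. The map is therefore a contraction in the distance $\sup_n|\ln(x_n/x_n')|$, with constant
\begin{equation}
q=C/(\omega_0+C)<1 .
\end{equation}
(Contraction arguments for Dyson equations of this type are familiar from random matrix theory \cite{hrs}.) The higher derivatives of $\ln g$ with respect to $\ln x$ are bounded too. Hence $\ln x_n$ is continuous in $(T,\gamma)$ and continuously differentiable in $\gamma$, uniformly in $n$.

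We shall need two consequences of the spectral representation. If the iteration is started at $x_n=\omega_n$, every iterate has the form $G_n=\int d\mu(\epsilon)\,\omega_n/(\omega_n^2+\epsilon^2)$, with a symmetric probability measure $\mu$. To see that this form is preserved, use the standard sum
\begin{equation}
T\sum_{m\in\mathbb Z}\frac{\Omega^2}{\Omega^2+(\omega_n-\omega_m)^2}\,\frac1{i\omega_m-\epsilon}
=\frac\Omega2\Bigl[\frac{N(\Omega)+1-f(\epsilon)}{i\omega_n-\epsilon-\Omega}+\frac{N(\Omega)+f(\epsilon)}{i\omega_n-\epsilon+\Omega}\Bigr],
\end{equation}
where $N$ and $f$ are the Bose and Fermi functions. It shows that $\sigma_n$ has the same form, with a positive measure of weight $L$. The full self-energy thus has ${\rm Im}\,\Sigma(z)\le0$ in the upper half plane. The next iterate, $\int d\epsilon\,\rho(\epsilon)/[z-\Sigma(z)-\epsilon]$, is analytic there, has a negative imaginary part, and behaves as $1/z$ for $z\to i\infty$. It therefore has the spectral form again. Passing to the limit,
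\begin{equation}
\omega_nG_n\ \text{is nondecreasing in}\ n,\qquad \omega_n\sigma_n\le L .
\label{spectral}
\end{equation}

The gap equation (\ref{gap}) is the case $\Lambda=1$ of
\begin{equation}
\sum_mM_{nm}F_m=\Lambda D_nF_n,\qquad D_n=\frac{x_n}{G_n}-\gamma=\frac{\omega_n+\sigma_n}{G_n}.
\label{eig}
\end{equation}
Since $D_n\ge\omega_n^2$, the operator $D^{-1/2}MD^{-1/2}$ is compact and self-adjoint, with positive entries. By the Perron--Frobenius theorem its largest eigenvalue,
\begin{equation}
\Lambda(T,\gamma)=\max_F\frac{\sum_{n,m}M_{nm}F_nF_m}{\sum_nD_nF_n^2},
\label{rayleigh}
\end{equation}
is simple and strictly dominant, and has a positive eigenvector. It is continuous in $(T,\gamma)$ and differentiable in $\gamma$. Also $\Lambda\le L/\omega_0^2$, which tends to zero at high temperature. We define $T_c(\gamma)$ as the highest temperature at which $\Lambda=1$, and as zero if there is none. Thus $\Lambda\le1$ for all $T\ge T_c$.

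Let a dot denote $\partial/\partial\gamma$ at fixed $T$, and put
\begin{equation}
u_n=-\dot G_n/G_n,\qquad a_n=a(x_n).
\end{equation}
The sequence $u_n$ is bounded. Differentiating Eq.~(\ref{normal}) gives
\begin{equation}
u_n=a_n\Bigl[1-\gamma u_n-\frac1{G_n}\sum_mK_{nm}G_mu_m\Bigr].
\label{response}
\end{equation}
From Eq.~(\ref{eig}), $G_n\dot D_n=\omega_nu_n+\sum_mK_{nm}G_m(u_n-u_m)$. Let $F$ be the positive eigenvector and $\psi_n=F_n/G_n$; at $T_c$ this is the gap divided by $\omega_n$. First-order perturbation theory gives
\begin{equation}
\dot\Lambda=-\frac{\Lambda S}{\sum_nD_nF_n^2},\qquad S=\sum_n\dot D_nF_n^2 ,
\label{slope}
\end{equation}
and symmetrizing the absolutely convergent double sum,
\begin{equation}
S=\sum_n\omega_nG_nu_n\psi_n^2+\sum_{n<m}K_{nm}G_nG_m(u_n-u_m)(\psi_n^2-\psi_m^2).
\label{S}
\end{equation}

For an infinite band $g$ is constant, so that $u_n=0$ and $S=0$, which is Anderson's theorem. For a nonretarded interaction $K=0$, and $S>0$ whenever $g$ decreases. With both retardation and a finite band, neither sum in Eq.~(\ref{S}) has an evident sign. Even $u_n>0$ is not automatic, because the feedback term in Eq.~(\ref{response}) is negative.

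\section{Normal State above the Transition}

In this section we assume Eq.~(\ref{convex}) and $T\ge T_c(\gamma)$, $T>0$. We measure energies in units of $\pi T$, so that $\omega_n=2n+1$. Stability is used only through the trial vector $F_n=\delta_{n0}$ in Eq.~(\ref{rayleigh}), as in the one-frequency bound of Allen and Dynes \cite{ad}:
\begin{equation}
D_0\ge\ell_0+\ell_1 .
\label{stab}
\end{equation}

We first show that $G_n$ decreases with $n$. Phonon exchange with zero frequency transfer acts as static disorder \cite{msv}. We therefore move part of it into the impurity term, and write
\begin{equation}
\Gamma=\gamma+\ell_0-\ell_1,\qquad s_n=\sigma_n-(\ell_0-\ell_1)G_n,\qquad y_n=\omega_n+s_n=x_n-\Gamma G_n .
\end{equation}
Here $s_n\ge0$ is the self-energy computed with the kernel $\ell'_j$, where $\ell'_0=\ell_1$ and $\ell'_j=\ell_j$ otherwise. We also define
\begin{equation}
\kappa=\ell_1G_0,\quad t_n=G_n/G_0,\quad t=t_1,\quad b_n=G_{n-1}-G_n,\quad \delta_n=y_n-y_{n-1}.
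\end{equation}

Suppose for the moment that all $b_n\ge0$. Then $s_0=\sum_{m\ge1}(\ell_m-\ell_{m+1})G_m\le\kappa t$. Equation (\ref{stab}) reads $2\kappa\le1+s_0$, and so
\begin{equation}
\kappa\le\bar\kappa\equiv\frac1{2-t}\le1,\qquad s_0\le t\le1 .
\label{kappa}
\end{equation}
Summation by parts, with $\sum_{j\ge1}b_j=G_0$, gives for $n\ge1$
\begin{equation}
\delta_n=2+\sum_{j\ge1}\bigl(2\ell_n-\ell'_{n-j}-\ell_{n+j}\bigr)b_j\ \ge\ 2-(\ell_1-\ell_n)G_0 .
\end{equation}
In particular,
\begin{equation}
\delta_1\ge2,\qquad\delta_n\ge1 .
\label{delta}
\end{equation}
Conversely, $x-\Gamma g(x)$ is an increasing function, so $\delta_n>0$ implies $x_n>x_{n-1}$ and $b_n>0$.

Now consider the set of temperatures $T\ge T_c$ at which all $b_n\ge0$. It is closed in that interval. It is also open there, because of Eq.~(\ref{delta}) and because $\delta_n$ is continuous in $T$ uniformly in $n$. It contains all high temperatures, where $s_n/\omega_0\le L/\omega_0^2\to0$. It is therefore the whole interval. Hence $x_n$ increases with $n$, $G_n$ decreases, and Eqs.~(\ref{kappa}) and (\ref{delta}) hold at every $T\ge T_c$. By Eq.~(\ref{spectral}), moreover,
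\begin{equation}
\omega_nt_n\ge3t\ge1\quad(n\ge1),\qquad 3/5\le\bar\kappa\le1 .
\label{trange}
\end{equation}

Next we separate the diagonal term in Eq.~(\ref{response}):
\begin{equation}
u_n=e_n\Bigl[1-\sum_{m\ne n}K_{nm}\frac{G_m}{G_n}u_m\Bigr],\qquad \frac1{e_n}=\frac1{a_n}+\gamma+\ell_0-\ell_{2n+1}.
\label{offdiag}
\end{equation}
By convexity $e_n$ is nonincreasing. Define
\begin{equation}
p_n=\sum_{m\ne n}K_{nm}\frac{G_m}{G_n}e_m,\qquad z_n=\frac1{\omega_n}\sum_{m>n}K_{nm}G_m .
\end{equation}
The first quantity measures the feedback in Eq.~(\ref{offdiag}). The second measures the weight of the double sum in Eq.~(\ref{S}). The central estimate of this paper is
\begin{equation}
p_n(1+z_n)\le\frac{49}{50}\qquad\text{for all}\ n\ge0 .
\label{key}
\end{equation}
We derive it in three steps.

(a) \emph{Bounds on the kernel.} The sum in $z_n$ telescopes once $G_m$ is replaced by $G_n$:
\begin{equation}
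z_n\le\frac{G_n}{\omega_n}\sum_{j=1}^{2n+1}\ell_j\le\kappa t_n .
\label{z}
\end{equation}
For $m>n$ we use $K_{nm}\le\ell_1$. For $m<n$, put $d_\pm=\omega_n\pm\omega_m\ge2$. For a single phonon frequency,
\begin{equation}
K_{nm}=\frac{4\ell_0\Omega^2\omega_n\omega_m}{\Pi}=\frac{4\ell_1(\Omega^2+4)\omega_n\omega_m}{\Pi},\qquad
\Pi=(\Omega^2+d_-^2)(\Omega^2+d_+^2).
\end{equation}
The Schwarz inequality gives $\Pi\ge\Omega^2(d_++d_-)^2=4\Omega^2\omega_n^2$. With $Q=(d_+-2)(d_--2)\ge0$ and $d_++d_--2=4n$, one also has the identity
\begin{equation}
\Pi=16n^2(\Omega^2+4)+(\Omega^2-Q)^2+4\Omega^2+16nQ .
\end{equation}
Consequently
\begin{equation}
K_{nm}\le\ell_0\frac{\omega_m}{\omega_n},\qquad K_{nm}\le\ell_1\frac{\omega_n\omega_m}{4n^2}\qquad(m<n).
\label{kernel}
\end{equation}
These inequalities are linear in $P$, and so hold for any spectrum.

From Eqs.~(\ref{gprop}) and (\ref{stab}), $1/a_0\ge x_0/G_0\ge\ell_0+\ell_1$, which gives $e_0\le1/(2\ell_0)$. By the first inequality in Eq.~(\ref{kernel}), the $m=0$ term of $p_n$ is then at most $1/(2\omega_nt_n)$. For $1\le m<n$, the second inequality and $G_m/G_n\le\omega_n/\omega_m$ give $K_{nm}G_m/G_n\le\ell_1(1+1/2n)^2$. Thus, for $n\ge1$,
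\begin{equation}
p_n\le\frac1{2\omega_nt_n}+\ell_1\sum_{m\ge1}w_me_m,\qquad
w_m=\begin{cases}\beta_n,&m<n,\\ t_m/t_n,&m\ge n,\end{cases}
\label{pw}
\end{equation}
where $\beta_1=1$, $\beta_2=25/16$, and $\beta_n=49/36$ for $n\ge3$. The weights $w_m$ are nonincreasing, and $w_1=\beta_n$.

(b) \emph{The sum over $e_m$.} Convexity gives $b_m\ge a_m(x_m-x_{m-1})$. Hence $\delta_m=x_m-x_{m-1}+\Gamma b_m\le b_m(1/a_m+\Gamma)\le b_m/e_m$. For $m=1$ we also have $\delta_1\le x_1$ and $e_1\le a_1\le G_1/x_1$. Together with $\delta_1\ge2$, this yields
\begin{equation}
e_m\delta_m\le b_m,\qquad e_1\delta_1\le G_1,\qquad e_2\le e_1\le b_1/2 .
\label{edelta}
\end{equation}
The partial sums $\delta_1+\dots+\delta_j=2j+s_j-s_0$ are at least $2j-1$, and the first of them is at least $2$. Since $w_me_m$ is nonincreasing and of order $m^{-2}$, summation by parts gives
\begin{equation}
2\sum_{m\ge1}w_me_m\le\sum_{m\ge1}w_me_m\delta_m+w_2e_2
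\le\sum_{m\ge1}w_mb_m-w_1(b_1-G_1)_++\tfrac12w_2b_1 ,
\end{equation}
where $(\cdot)_+$ is the positive part. Using $\sum_{m>n}t_m(t_{m-1}-t_m)\le t_n^2/2$, we obtain
\begin{equation}
\frac2{G_0}\sum_{m\ge1}w_me_m\le\beta_n\bigl[1-t_{n-1}-(1-2t)_+\bigr]+t_{n-1}-\frac{t_n}2+\frac{w_2}2(1-t)\le\alpha_n-c_nt_n .
\label{esum}
\end{equation}
In the last step we used $w_2\le1$ for $n\le2$, and $t_{n-1}\ge t_n$ for $n\ge3$. The constants are
\begin{equation}
\begin{aligned}
\alpha_1&=1+\tfrac12(1-t)-(1-2t)_+,& c_1&=\tfrac12,\\
\alpha_2&=1+\tfrac{17}{16}(1-t)-\tfrac{25}{16}(1-2t)_+,& c_2&=\tfrac12,\\
\alpha_n&=\tfrac{49}{36}\alpha_1,& c_n&=\tfrac{31}{36}\qquad(n\ge3).
\end{aligned}
\end{equation}

(c) \emph{Reduction to one variable.} For $n\ge1$, Eqs.~(\ref{kappa}), (\ref{z}), (\ref{pw}), and (\ref{esum}) give
\begin{align}
p_n(1+z_n)&\le(1+\bar\kappa t_n)\Bigl[\frac1{2\omega_nt_n}+\frac{\bar\kappa}2(\alpha_n-c_nt_n)\Bigr]\nonumber\\
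&\le\Phi_n(\bar\kappa)\equiv\frac{\bar\kappa}{6(2\bar\kappa-1)}+\frac{\bar\kappa}{2\omega_n}+\frac{(\bar\kappa\alpha_n+c_n)^2}{8c_n}.
\end{align}
The first term of $\Phi_n$ is $1/(6t)$ and comes from Eq.~(\ref{trange}). The last is the maximum of a quadratic in $t_n$. Since $\bar\kappa(1-t)=1-\bar\kappa$ and $\bar\kappa(1-2t)=2-3\bar\kappa$, we have
\begin{equation}
\bar\kappa\alpha_1=\frac{1+\bar\kappa}2-(2-3\bar\kappa)_+,\qquad
\bar\kappa\alpha_2=\frac{17-\bar\kappa}{16}-\frac{25}{16}(2-3\bar\kappa)_+ .
\end{equation}
These are linear on each of the intervals $[\frac35,\frac23]$ and $[\frac23,1]$. So $\Phi_n$ is convex on each interval, and its maximum is at one of the three end points. Also $\Phi_n\le\Phi_3$ for $n\ge3$. The end-point values are rational numbers; with $\Phi_n$ rounded upward, they are
\begin{equation}
\begin{array}{c|cc|ccc}
\bar\kappa&\ \bar\kappa\alpha_1\ &\ \bar\kappa\alpha_2\ &\Phi_1&\Phi_2&\Phi_3\\ \hline
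3/5&3/5&57/80&\ 0.903\ &\ 0.928\ &\ 0.952\ \\
2/3&5/6&49/48&0.889&0.979&0.959\\
1&1&1&0.896&0.830&0.955
\end{array}
\end{equation}
This proves Eq.~(\ref{key}) for $n\ge1$. For $n=0$, Eqs.~(\ref{kappa}) and (\ref{edelta}) give $p_0\le e_1s_0/G_0\le t(1-t)/2\le1/8$, while $z_0\le1$. The derivation of Eq.~(\ref{key}) is complete.

We can now bound the response. The right-hand side of Eq.~(\ref{offdiag}) is a contraction on bounded sequences, because $e_n\sigma_n/G_n\le\sigma_n/x_n\le q$. Since $p_n<1$, it maps the set $0\le u_n\le e_n$ into itself. Its unique fixed point lies in this set, and one more substitution gives
\begin{equation}
0<(1-p_n)e_n\le u_n\le e_n .
\label{ubound}
\end{equation}
At any $T\ge T_c$, therefore, adding impurities reduces $G_n$ at every frequency. It also reduces the phonon self-energy, since $\dot\sigma_n=-\sum_mK_{nm}G_mu_m$. This is an exact version of the reduction of the effective coupling described in Ref.~\cite{choi}.

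\section{Transition Temperature}

We begin with two simple bounds, which show that $T_c$ is positive and give its size at strong disorder. They require only that $g$ be decreasing, and we return to ordinary units.

The matrix $M$ preserves the class of nonnegative sequences that decrease to zero. It is enough to check a step sequence $f$, equal to one for $m\le j$ and zero beyond, for which
\begin{equation}
(Mf)_n-(Mf)_{n+1}=\ell_{n-j}-\ell_{n+j+2}\ge0 .
\label{order}
\end{equation}

For $\gamma>0$, let $g_\gamma$ be the solution of $g_\gamma=g(\gamma g_\gamma)$. For $\gamma=0$ take $g_0=g(0^+)$, if this is finite. Then $g_\gamma/\pi$ is the disorder-averaged density of states at the Fermi level, and we set $\lambda_\gamma=Ug_\gamma/\pi$. Since $x_n>\gamma G_n$, we have $G_n\le g_\gamma$. Since $\sum_mK_{nm}\le(2n+1)\ell_0$, we have $\sigma_n\le\lambda_\gamma\omega_n$.

For an upper bound we use $\Lambda\le\sup_n\sum_mM_{nm}/D_m$ and $1/D_m\le g_\gamma/\omega_m$. By Eq.~(\ref{order}) the resulting sum is largest at $n=0$. Comparing its terms $m\ge2$ with an integral,
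\begin{equation}
\Lambda\le\lambda_\gamma\sum_{m\ge0}\frac{2}{2m+1}\,\frac{V(2\pi Tm)}U
\le\lambda_\gamma\Bigl[3+\frac12\ln\Bigl(1+\frac{\Omega_{\max}^2}{4\pi^2T^2}\Bigr)\Bigr].
\label{upper}
\end{equation}
For a lower bound, choose any $\omega_c>\pi T$. In Eq.~(\ref{rayleigh}) take $F_m=1/D_m$ for $\omega_m\le\omega_c$, and zero otherwise. On this range $M_{nm}\ge2TV(2\omega_c)$, so that
\begin{equation}
\Lambda\ge2TV(2\omega_c)\sum_{\omega_m\le\omega_c}\frac1{D_m}
\ge\frac{V(2\omega_c)\,g\bigl(\gamma g_\gamma+(1+\lambda_\gamma)\omega_c\bigr)}{\pi(1+\lambda_\gamma)}\ln\frac{\omega_c}{\pi T}.
\label{lower}
\end{equation}
This diverges as $T\to0$. Hence $T_c(\gamma)>0$ for every $\gamma>0$, and there is no critical scattering rate.

As $\gamma\to\infty$, the number $X=\gamma g_\gamma$, which solves $X/g(X)=\gamma$, tends to infinity. Then $\gamma g_\gamma^2=Xg(X)\to1$ and $\lambda_\gamma\to0$. The prefactor of the logarithm in Eq.~(\ref{lower}) becomes asymptotic to $\lambda_\gamma V(2\omega_c)/U$. Since $\omega_c$ can be taken as small as we please, the two bounds give
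\begin{equation}
\ln\frac{\Omega_{\max}}{T_c}=\frac{\pi\sqrt\gamma}{U}\,[1+o(1)]\qquad(\gamma\to\infty).
\label{dirty}
\end{equation}
For the rectangular band, with $\epsilon_F=W/2$, the ratio $\eta=\lambda_\gamma/\lambda$ solves $\eta=(2/\pi)\tan^{-1}(2\epsilon_F\tau/\eta)$. Its first-order expansion, $\eta\approx1-1/(\pi\epsilon_F\tau)$, is the factor that leads to Eq.~(\ref{choi}). In the opposite limit, the leading term of Eq.~(\ref{dirty}) is $\lambda^{-1}\sqrt{\pi/(4\epsilon_F\tau)}$.

We turn to the sign of $S$, assuming Eq.~(\ref{convex}) and $T\ge T_c$. The sequence $\psi_n$ is nonincreasing. For an infinite band this ordering was used by Bergmann and Rainer \cite{br} and proved in Refs.~\cite{kondratev,rens}. Given the results of Sec.~III, the iteration argument of Ref.~\cite{kondratev} carries over. The eigenvector is the limit of the normalized iterates of
\begin{equation}
\psi_n\longmapsto\frac1{x_n-\gamma G_n}\sum_mM_{nm}G_m\psi_m ,
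\end{equation}
started from $\psi_n=\delta_{n0}$. We have shown that $G_n$ decreases and $x_n-\gamma G_n$ increases with $n$. By Eq.~(\ref{order}), every iterate is then nonincreasing.

For $m>n$ we therefore have $0\le\psi_n^2-\psi_m^2\le\psi_n^2$. From Eq.~(\ref{ubound}) and $e_m\le e_n$, we also have $u_n-u_m\ge-p_ne_n$. Inserting these in Eq.~(\ref{S}) and using Eq.~(\ref{key}),
\begin{equation}
S\ge\sum_n\omega_nG_ne_n\psi_n^2\,\bigl[1-p_n(1+z_n)\bigr]\ge\frac1{50}\sum_n\omega_nG_ne_n\psi_n^2>0 .
\end{equation}
By Eq.~(\ref{slope}),
\begin{equation}
\frac{\partial\Lambda}{\partial\gamma}(T,\gamma)<0\qquad\text{whenever}\ T\ge T_c(\gamma).
\label{negative}
\end{equation}

It remains to pass from $\Lambda$ to $T_c$. This needs no assumption on how $\Lambda$ depends on $T$. Let $0\le\gamma_1<\gamma_2$, and suppose that $T_c(\gamma_2)\ge T_c(\gamma_1)$. The points $(T,\gamma)$ with $\gamma_1\le\gamma\le\gamma_2$, $T\ge T_c(\gamma_2)>0$, and $\Lambda\ge1$ form a nonempty compact set. Let $(T_*,\gamma_*)$ be a point of this set with the highest temperature, so that $T_*=T_c(\gamma_*)$. We may take $\gamma_*>\gamma_1$, for if the maximum is reached at $\gamma_1$, it is also reached at $\gamma_2$. By Eq.~(\ref{negative}), $\Lambda(T_*,\gamma)>1$ for $\gamma$ slightly below $\gamma_*$. By continuity this remains true slightly above $T_*$, contrary to the choice of $T_*$. We conclude that
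\begin{equation}
0<T_c(\gamma_2)<T_c(\gamma_1)\qquad\text{for all}\ 0\le\gamma_1<\gamma_2 .
\label{main}
\end{equation}
This holds for every $U$, every phonon spectrum, and every band that satisfies Eq.~(\ref{convex}), and it is our main result.

\section{Enhancement of the Transition Temperature}

One might expect Eq.~(\ref{main}) to hold whenever impurities reduce all the $G_n$. We now show that it does not. Take the density of states of a linear chain, $\rho(\epsilon)=1/(\pi\sqrt{B^2-\epsilon^2})$, for which
\begin{equation}
g(x)=(x^2+B^2)^{-1/2},\qquad a(x)=x\,(x^2+B^2)^{-3/2}.
\end{equation}
Here $g$ is strictly decreasing, but it is concave at small $x$. Take a single phonon, $V=Uv$ with $v(\nu)=\Omega^2/(\Omega^2+\nu^2)$. We evaluate $S$ at $\gamma=0$ and $T=T_c(0)$, in the limit $U\to0$ at fixed $\Omega$ and $B$. Equations (\ref{upper}) and (\ref{lower}) show that $T_c$ is positive and tends to zero in this limit.

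We have $\sigma_n\le\min(\lambda\omega_n,L/\omega_n)$, where $\lambda=U/\pi B$ and $L$ are both $O(U)$. Also $1/G_n\le x_n+B$. Thus $\sigma_n/G_n=O(U)$ uniformly in $n$. Since $a$ and $d\ln a/d\ln x$ are bounded, Eqs.~(\ref{normal}) and (\ref{response}) give, again uniformly,
\begin{equation}
G_n=g(\omega_n)[1+O(U)],\qquad u_n=a(\omega_n)[1+O(U)] .
\end{equation}
For small $U$ all the $u_n$ are positive, so impurities reduce every $G_n$ and every $\sigma_n$, just as in Sec.~III.

Normalize the eigenvector so that the weights $\mu_m=2TUF_m$ sum to one. The gap equation becomes
\begin{equation}
\phi_n\equiv D_nF_n=\frac12\sum_m\mu_m\bigl[v(\omega_n-\omega_m)+v(\omega_n+\omega_m)\bigr]\le1 .
\end{equation}
It follows that $\mu_m\le2TU/\omega_m^2$, and the weight above any fixed frequency is $O(U)$. The weights therefore concentrate at zero frequency, and $\phi_n-v(\omega_n)\to0$ uniformly in $n$. In these variables,
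\begin{equation}
2\pi TS=2\pi T\sum_n\frac{\phi_n^2G_nu_n}{\omega_n+\sigma_n}-\pi\sum_n\mu_n\phi_n\frac{\omega_nH_n}{\omega_n+\sigma_n},
\end{equation}
where
\begin{equation}
H_n=T\sum_mG_mu_m\frac{v(\omega_m-\omega_n)-v(\omega_m+\omega_n)}{\omega_n}.
\end{equation}
The first term is a Riemann sum for $\int_0^\infty v^2ga\,d\omega/\omega$. The sequence $H_n$ is uniformly bounded, and differs from $\pi^{-1}\int_0^\infty|v'|ga\,d\omega$ by $O(\omega_n)+o(1)$. Using the concentration of the weights, we find
\begin{align}
\lim_{U\to0}2\pi T_cS&=\int_0^\infty d\omega\,g(\omega)a(\omega)\Bigl[\frac{v(\omega)^2}\omega-|v'(\omega)|\Bigr]\nonumber\\
&=\int_0^\infty\frac{\Omega^2(\Omega^2-2\omega^2)\,d\omega}{(\omega^2+B^2)^2(\omega^2+\Omega^2)^2}
=\frac{\pi\Omega\,(\Omega^2+3B\Omega-B^2)}{4B^3(B+\Omega)^3}.
\end{align}
The two terms in the bracket are the loss of pairing and the loss of mass renormalization. The second is the larger when
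\begin{equation}
\Omega<\tfrac12(\sqrt{13}-3)B\approx0.303\,B .
\end{equation}
For such a phonon and sufficiently small $U$, we have $S<0$ and hence $\dot\Lambda>0$. It follows that $T_c(\gamma)>T_c(0)$ for all sufficiently small $\gamma>0$. The enhancement does not come from a gain in the density of states at the Fermi level, since $g_\gamma<g_0$.

\section{Summary and Concluding Remarks}

For half-filled symmetric bands with a convex $g$, Anderson's theorem is replaced at finite bandwidth by a strict inequality: every increase of the scattering rate lowers $T_c$. This extends the weak-coupling estimate and the numerical examples of Ref.~\cite{choi} to all couplings, phonon spectra, bandwidths, and scattering rates, and to a wide class of band shapes. The transition temperature stays positive and obeys Eq.~(\ref{dirty}) in the dirty limit. Without convexity the loss of mass renormalization can outweigh the loss of pairing, and $T_c$ can rise.

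These are statements about the disorder-averaged Eliashberg equations with $\mu^*=0$ and a fixed phonon spectrum. As in Ref.~\cite{choi}, vertex corrections \cite{scattoni} and localization are left out. They matter in real materials when the phonon frequency or the scattering rate approaches $\epsilon_F$. The averaged equations also do not describe the spatially inhomogeneous solutions through which disorder can raise a mean-field $T_c$ \cite{dodaro,gastiasoro}.

For the doped fullerenes, Eq.~(\ref{main}) means that no choice of coupling or phonon spectrum can make $T_c$ rise with disorder in the rectangular or semielliptic band models. We have not treated other fillings or a nonzero $\mu^*$. Nor have we proved the enhancement of the NMR coherence peak reported in Ref.~\cite{choi}. Equation (\ref{ubound}) supports its explanation by reduced phonon damping, but a proof would require the real-frequency solution below $T_c$.

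\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, J. Phys. Chem. Solids {\bf 11}, 26 (1959).
\bibitem{allenmit} P. B. Allen and B. Mitrovi\'c, Solid State Phys. {\bf 37}, 1 (1982).
\bibitem{gunnarsson} O. Gunnarsson, Rev. Mod. Phys. {\bf 69}, 575 (1997).
\bibitem{watson} S. K. Watson {\it et al.}, Phys. Rev. B {\bf 55}, 3866 (1997).
\bibitem{marsiglio} F. Marsiglio, Phys. Rev. B {\bf 45}, 956 (1992).
\bibitem{choi} H.-Y. Choi, Phys. Rev. B {\bf 53}, 8591 (1996); arXiv:cond-mat/9506127.
\bibitem{scattoni} M. Scattoni, C. Grimaldi, and L. Pietronero, {\it Anomalous impurity effects in nonadiabatic superconductors}, arXiv:cond-mat/9812192.
\bibitem{anokhin} A. O. Anokhin and M. I. Katsnelson, {\it On the phonon-induced superconductivity of disordered alloys}, arXiv:cond-mat/9711244.
\bibitem{moradian} R. Moradian, J. F. Annett, B. L. Gy\"orffy, and G. Litak, Phys. Rev. B {\bf 63}, 024501 (2000); arXiv:cond-mat/0008031.
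\bibitem{kuchinskii} E. Z. Kuchinskii, N. A. Kuleeva, and M. V. Sadovskii, {\it Attractive Hubbard model with disorder and the generalized Anderson theorem}, arXiv:1411.1547.
\bibitem{lie} S. G. Lie and J. P. Carbotte, Solid State Commun. {\bf 26}, 511 (1978); B. Mitrovi\'c and J. P. Carbotte, Can. J. Phys. {\bf 61}, 784 (1983).
\bibitem{kay} M. K.-H. Kiessling, B. L. Altshuler, and E. A. Yuzbashyan, J. Stat. Phys. {\bf 192}, 94 (2025); arXiv:2409.00532.
\bibitem{kondratev} O. Kondratev, {\it A proof of Conjecture 2 of Kiessling, Altshuler and Yuzbashyan}, preprint (2026), as described in Ref.~\cite{rens}.
\bibitem{rens} D. Rens, {\it Sharp bounds on the Eliashberg critical temperature}, arXiv:2611.20496.
\bibitem{br} G. Bergmann and D. Rainer, Z. Phys. {\bf 263}, 59 (1973).
\bibitem{hrs} J. W. Helton, R. Rashidi Far, and R. Speicher, Int. Math. Res. Not. {\bf 2007}, rnm086 (2007).
\bibitem{ad} P. B. Allen and R. C. Dynes, Phys. Rev. B {\bf 12}, 905 (1975).
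\bibitem{msv} A. J. Millis, S. Sachdev, and C. M. Varma, Phys. Rev. B {\bf 37}, 4975 (1988).
\bibitem{dodaro} J. F. Dodaro and S. A. Kivelson, Phys. Rev. B {\bf 98}, 174503 (2018).
\bibitem{gastiasoro} M. N. Gastiasoro and B. M. Andersen, {\it Enhancing superconductivity by disorder}, arXiv:1712.02656.
\end{thebibliography}

\end{document}
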